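\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Fc}{{\mathcal{F}}}
\newcommand{\Gc}{{\mathcal{G}}}
\newcommand{\Oc}{{\mathcal{O}}}
\newcommand{\Tc}{{\mathcal{T}}}
\newcommand{\ed}{\widehat{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ngs}{neg}

\numberwithin{equation}{section}

\begin{document}

\title{Bezout Trees and Tate Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
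We give a formula, valid over any field, for all maps in the Tate
resolution of a Weil divisor on a polarized projective toric variety.
It is a sum over trees, and its only input is the minimal free
resolution of the Stanley--Reisner ideal of the fan.  The same formula
turns the Tate resolution of any coherent sheaf on $\P^n$ into that of
its Veronese image.  For line bundles on Segre--Veronese varieties it
becomes a sum of products of classical Bezoutians, and for conic
divisors we prove a second formula in terms of parallelepipeds.  We
apply these results to Weyman complexes and Koszul duality.
\end{abstract}


\maketitle

\section{Introduction}

Let $W$ be a vector space over a field $k$ with basis $f_1,\dots,f_N$.
Let $E$ be the exterior algebra on the dual basis $e_1,\dots,e_N$,
placed in internal degree $-1$, and put $\ed=\bigwedge W\simeq E(-N)$.
By \cite[\S4]{efs}, the \emph{Tate resolution} of a coherent sheaf $\Gc$
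on $\P(W)$ is a minimal exact complex of free $E$-modules with terms
\begin{equation}
\label{tp}
T^p(\Gc)={\textstyle\bigoplus_i}\,H^i(\Gc(p-i))\otimes_k\ed(i-p).
\end{equation}
For $p\gg0$ its differential is
$h\otimes\omega\mapsto\sum_i f_ih\otimes e_i\omega$, and this determines
the complex up to isomorphism.  For every $p$, the components that
preserve the index of cohomology come from multiplication.  The problem
is to find the \emph{diagonal maps}, which lower this index.

Cox \cite{cox} solved this problem for line bundles on the Veronese
embeddings of $\P^n$, where the one diagonal map is a Bezoutian.  Cox
and Materov \cite{cm1} solved it in characteristic $0$ for the Segre
embedding of $\P^a\times\P^b$.  For general Segre--Veronese embeddings
they studied the terms \cite{cm2}, but not the diagonal maps.  Khetan
found the diagonal map in his resultant formula for toric surfaces
\cite{khetan1}.  For threefolds he obtains it by computing a free
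resolution over $E$ \cite{khetan2}.  Related maps in resultant complexes
are known in special situations \cite{bc,dd,de,em}, and Groh and Zach
\cite{gz} recently gave an algorithm, based on \v Cech complexes, that
computes Weyman complexes on toric varieties.

Here we give one formula for all projective toric varieties, all ample
line bundles and all Weil divisors, with no vanishing hypothesis on
intermediate cohomology (Theorem~\ref{main}).  It also applies to
arbitrary coherent sheaves once their multigraded Tate resolution is
given.  Section~3 evaluates the formula for all line bundles on all
Segre--Veronese varieties, and so recovers the theorem of \cite{cox} as
the case of one factor.  Section~4 gives a shorter formula for conic
divisors on any projective toric variety.

Let $X$ be a projective toric variety of dimension $n\ge1$, with fan
$\Sigma$ and $\Cl(X)$-graded Cox ring $S=k[x_1,\dots,x_s]$.  Fix an ample
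Cartier class $L$ and distinct monomials $f_1,\dots,f_N\in S_L$ with no
common zero on $X$, for instance all monomials of degree $L$.  Their span
$W$ gives a finite morphism
\[
\phi:X\longrightarrow\P(W).
\]
Let $\Fc$ be the sheaf of a finitely generated graded $S$-module $M$.
Every coherent sheaf on $X$ has this form \cite[\S5.3]{cls}.  Our goal is
to describe $T^\bullet(\phi_*\Fc)$.

We need some language.  Our vector spaces $H$ carry a cohomological
\emph{degree} in $\Z$ and a \emph{weight} in $\Cl(X)$ or $\Z^s$, and
$\Hom$ denotes the span of the homogeneous maps.  Given finitely many
exterior variables $\xi$ of degree $1$, each with a weight, let
$\End(H)[\xi]=\End(H)\otimes\Lambda[\xi]$ with the sign rule
$\xi A=(-1)^{\deg A}A\xi$.  This algebra acts on the free right module
$H\otimes\Lambda[\xi]$, where
$\xi(h\otimes\omega)=(-1)^{\deg h}h\otimes\xi\omega$.

A \emph{differential} on $H$ is an element $t\in\End(H)[\xi]$ of degree
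$1$ and weight $0$ with $t^2=0$.  It is \emph{minimal} if its constant
term is zero, and \emph{trivial} if its constant term makes $H$ an exact
complex.  Differentials $t$ on $H$ and $t'$ on $H'$ are
\emph{conjugate} if $t'g=gt$ for an invertible $g\in\Hom(H,H')[\xi]$ of
degree and weight $0$.  A \emph{model} of $t'$ is a minimal differential
$t$ such that $t'$ is conjugate to $t\oplus z$ with $z$ trivial.

Let $(K,d_K)$ be the \v Cech complex of $M$ for the cover of $X$ given by
the maximal cones, and let $\eps_j$ be an exterior variable of weight
$-\deg x_j$.  A \emph{model of $M$} is a model $t$ of
$d_K+\sum_j\eps_jx_j$.  It acts on
\[
H={\textstyle\bigoplus_{i}\bigoplus_{\alpha\in\Cl(X)}}\,
H^i\big(X,\widetilde{M(\alpha)}\big)
\]
and does not involve $L$.  Up to conventions, such objects are the
multigraded Tate resolutions of \cite{be,ees}.  Write
\[
t=\sum_{j_0<\dots<j_q}\eps_{j_0}\cdots\eps_{j_q}\,t(j_0,\dots,j_q)
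\]
and extend $t(j_0,\dots,j_q)$ to an alternating function of the indices.
This operator has degree $-q$.

For $M=S$ we can write down a model.  Let $I_\Sigma\subset S$ be the
Stanley--Reisner ideal, generated by the monomials
$x^\sigma=\prod_{j\in\sigma}x_j$ for which the rays in
$\sigma\subset\{1,\dots,s\}$ lie in no common cone.  The minimal free
resolution of $S/I_\Sigma$ has terms
$\bigoplus_\sigma G_{q,\sigma}\otimes S(-\sigma)$ and differential
\[
v\longmapsto\sum_{\emptyset\ne J\subset\sigma}c_J(v)\,x^J,\qquad
v\in G_{q,\sigma},\quad c_J(v)\in G_{q-1,\sigma\setminus J}.
\]
For $a\in\Z^s$ put $\ngs(a)=\{j:a_j<0\}$.  Consider
$\bigoplus_{a,q}G_{q,\ngs(a)}\,x^a$, where $vx^a$ has degree
$|\ngs(a)|-q$ and the weight of $x^a$.  With $\sigma=\ngs(a)$, define
\begin{align*}
u_j(vx^a)&=vx^ax_j&&\text{if $a_j\ne-1$,}\\
\tilde c_J(vx^a)&=\eta(\sigma,J)\,c_J(v)\,x^ax^J
&&\text{if $a_j=-1$ for all $j\in J$,}
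\end{align*}
and let both be zero otherwise.  The sign $\eta$ is defined by
$(-1)^{|\sigma^c|}\eps_{\sigma^c}\eps_J=\eta(\sigma,J)\eps_{\sigma^c\cup J}$,
where $\sigma^c$ is the complement of $\sigma$ and $\eps_J$ is the
product in increasing order.  Set
\begin{equation}
\label{tx}
t_X=\sum_j\eps_ju_j+\sum_{J\ne\emptyset}\eps_J\tilde c_J.
\end{equation}

We now define the replacement for the Bezoutian.  Write each $f_i$ as a
word with weakly increasing indices, so that $x_1^2x_3=x_1x_1x_3$.  A
\emph{letter} is a position $\alpha$ in one of these words, and
$x_{j(\alpha)}$ is the variable in that position.  Give $e_i$ the weight
$-\deg f_i$.

\begin{definition}
\label{treedef}
Let $t$ be a model of $M$ and let $\emptyset\ne I\subset\{1,\dots,N\}$.
\begin{enumerate}
\item Partition the letters of the words $f_i$, $i\in I$, into blocks.
Form a graph with a white vertex for each $i\in I$, a black vertex for
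each block, and an edge for each letter, joining its word to its block.
The partition is a \emph{Bezout tree} on $I$ if this graph is a tree.
\item For blocks $b\ne b'$, let $i$ be the smallest white vertex on the
path joining them.  Put $b<b'$ if the edge at $i$ leading to $b$ is an
earlier letter of $f_i$ than the edge leading to $b'$.
\item Root the tree at $\min I$.  Let $b=\{\alpha_0,\dots,\alpha_q\}$ be
a block, where $\alpha_0$ is the edge leading to the root and $\alpha_p$
is a letter of $f_{i_p}$.  Put
\[
\omega(b)=e_{i_1}\cdots e_{i_q}\,t\big(j(\alpha_0),\dots,j(\alpha_q)\big).
\]
\item Summing over all Bezout trees on $I$, with blocks
$b_1<\dots<b_l$, put
\[
B_I=\sum e_{\min I}\,\omega(b_1)\cdots\omega(b_l).
\]
\end{enumerate}
\end{definition}

\begin{remark}
\label{treeprops}
The following points may help in reading this definition.
\begin{enumerate}
\item The relation $<$ is a total order.  It is obtained by deleting the
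smallest white vertex, listing the components in the order of its
letters, and continuing inside each component.
\item The element $\omega(b)$ has degree $0$ and does not depend on the
order of $\alpha_1,\dots,\alpha_q$.  Hence $B_I$ is $e_I$ times an
operator of degree $1-|I|$.  In particular $B_I=0$ when $|I|>n+1$.
\item Let $x_j$ act by $t(j)$.  Then $B_{\{i\}}=e_if_i$ and
\[
B_{\{1,2\}}=e_1e_2\sum f_1'f_2'\;t(j,j')\,f_2''f_1'',
\]
summed over all factorizations of words $f_1=f_1'x_jf_1''$ and
$f_2=f_2'x_{j'}f_2''$.
\end{enumerate}
\end{remark}

\begin{theorem}
\label{main}
Let $t$ be any model of $M$.  Then $\phi_*\Fc$ has a Tate resolution with
\[
T^p(\phi_*\Fc)={\textstyle\bigoplus_i}\,
H^i(X,\Fc((p-i)L))\otimes_k\ed(i-p),
\]
in which the map from $H^i$ to $H^{i-q}$ is $\sum_{|I|=q+1}B_I$.
Moreover:
\begin{enumerate}
\item If $\Fc=\Oc_X(D)$ for a Weil divisor $D$ and $M=S(D)$, one may take
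for $t$ the operator $t_X$ of \eqref{tx}, with weights shifted by $D$.
\item If $X=\P^n$ and $\Fc$ is any coherent sheaf, one may take for $t$
the differential of $T^\bullet(\Fc)$.
\end{enumerate}
\end{theorem}

\section{Proof of the Main Result}

The proof rests on four lemmas.  Two general observations come first.

Models always exist.  Let $t'$ be a differential on $K$ with constant
term $d$, and write $K=H\oplus Z\oplus dZ$ with $\ker d=H\oplus dZ$.
Then $H$, $Z$ and $t'Z$ freely generate $K\otimes\Lambda[\xi]$.  The last
two generate a contractible subcomplex, and the quotient is minimal.  An
extension with contractible subcomplex splits if it splits as a sequence
of graded modules.  So the quotient is a model.

Also, replacing the exterior variables by linear forms of the same
weights in other exterior variables is a ring homomorphism that preserves
constant terms.  It therefore takes models to models.  This includes
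setting variables equal to zero.

\begin{lemma}
\label{recognize}
Let $f_1,\dots,f_N$ be a basis of any subspace $W\subset S_L$ with no
common zero on $X$.  If $\tau$ is a model of $d_K+\sum_ie_if_i$, then its
restriction to the weights in $\Z L$ is the differential of a Tate
resolution of $\phi_*\Fc$.
\end{lemma}

\begin{proof}
We restrict to the weights in $\Z L$ throughout.  Since $L$ is Cartier,
$K_{jL}$ is the \v Cech complex of $\Fc(jL)$.  Let $\tau$ act on $H$, and
let $g=g_0+\sum e_ig_i+\cdots$ conjugate $\tau\oplus z$ to
$d_K+\sum e_if_i$.  Then $g_0$ identifies $H$ with the cohomology of $K$,
so $H\otimes\ed$ has the terms \eqref{tp}.  If $\tau_i$ is the
coefficient of $e_i$ in $\tau$, then $g_0\tau_i=f_ig_0-d_Kg_i$ on $H$.
Thus $\tau_i$ is multiplication by $f_i$.  By Serre vanishing,
$H\otimes\ed$ agrees with $T^\bullet(\phi_*\Fc)$ for $p\gg0$.

On an affine open subset of $X$ there are sections $h_i$ of $\Oc_X(-L)$
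with $\sum h_if_i=1$, and $\sum h_i\,\partial/\partial e_i$ is a
contracting homotopy for $\sum e_if_i$.  Filtering by \v Cech degree, we
see that $K\otimes\ed$ is exact.  Hence so is its direct summand
$H\otimes\ed$.  This summand is minimal, so the lemma follows from the
uniqueness of minimal free resolutions.
\end{proof}

The next lemma passes from several variables to their product.  We write
$\partial_\alpha$ for the left derivative with respect to an exterior
variable $\eps_\alpha$.  It is an odd derivation.

\begin{lemma}
\label{product}
Let $\eps_1,\dots,\eps_l$, $l\ge1$, be among the variables $\xi$, and let
$e$ be a new variable whose weight is the sum of their weights.  If $t$
is a differential, then so is
\[
\Phi(t)=t+e\,(\partial_1t)\cdots(\partial_lt).
\]
If $t$ is a model of $t'$, then $\Phi(t)$ is a model of $\Phi(t')$.
\end{lemma}

\begin{proof}
Put $p_\alpha=\partial_\alpha t$, an element of degree $0$.
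Differentiating $t^2=0$ gives $p_\alpha t=tp_\alpha$.  Since $t$
anticommutes with $e$, we get $\Phi(t)^2=0$.  The operation $\Phi$
preserves direct sums and constant terms, so it remains to show that it
preserves conjugacy.

Suppose $t'g=gt$.  Put $\gamma_\alpha=g^{-1}\partial_\alpha g$ and
$p'_\alpha=g^{-1}(\partial_\alpha t')g$.  Differentiating $t'g=gt$ gives
\[
p'_\alpha=p_\alpha+t\gamma_\alpha+\gamma_\alpha t.
\]
All $p_\alpha$ and $p'_\alpha$ commute with $t$.  Therefore
\[
p'_1\cdots p'_l-p_1\cdots p_l=th+ht,\qquad
h=\sum_\alpha p'_1\cdots p'_{\alpha-1}\gamma_\alpha\,p_{\alpha+1}\cdots p_l.
\]
It follows that
\[
g^{-1}\Phi(t')g=\Phi(t)+e(th+ht)=(1+eh)\,\Phi(t)\,(1-eh).
\]
The element $1+eh$ has degree and weight $0$, and its inverse is $1-eh$.
\end{proof}

\begin{lemma}
\label{treelemma}
Let $t$ be a model of $M$, and let $f_1,\dots,f_N$ be any list of
nonconstant monomials, possibly of different degrees.  Then $\sum_IB_I$
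is a model of $d_K+\sum_ie_if_i$.
\end{lemma}

\begin{proof}
Introduce an exterior variable $\eps_\alpha$ for each letter $\alpha$.
Let $t^{(N+1)}$ be obtained from $t$ by the substitution
$\eps_j\mapsto\sum_{j(\alpha)=j}\eps_\alpha$.  For $i=N,\dots,1$, put
\begin{equation}
\label{recursion}
t^{(i)}=\Big(t^{(i+1)}+e_i\prod_{\alpha\text{ in }f_i}
\partial_\alpha t^{(i+1)}\Big)\Big|_{\eps_\alpha=0
\text{ for all $\alpha$ in }f_i},
\end{equation}
with the product taken in the order of the letters.  The same operations
turn $d_K+\sum\eps_jx_j$ into $d_K+\sum e_if_i$.  By Lemma~\ref{product},
$t^{(1)}$ is a model of the latter.  We must show that
$t^{(1)}=\sum_IB_I$.

A \emph{tree of level $i$} is a tree with at least one edge, built as in
Definition~\ref{treedef} from two kinds of letters.  We take all letters
of the words $f_l$, $l\in I$, for a possibly empty set
$I\subset\{i,\dots,N\}$.  We also take some letters of
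$f_1,\dots,f_{i-1}$, and give each of these a white vertex of its own,
called \emph{loose}.  A path between blocks meets no loose vertex, so the
blocks are ordered as before.  A white vertex $v$ carries a variable
$\xi_v$, namely $e_l$ for $l\in I$ and $\eps_\alpha$ for the loose vertex
of $\alpha$.  Root such a tree $\Tc$ at any white vertex $v$, define
$\omega(b)$ as before using these variables, and put
\[
R(\Tc)=\xi_v\,\omega(b_1)\cdots\omega(b_l).
\]

This does not depend on the root.  Indeed, move the root from $v_0$ to
$v_1$ across a block $b$ adjacent to both.  Only $\omega(b)$ changes, the
root variable commutes with every $\omega(b')$, and
\[
\xi_{v_0}\xi_{v_1}\xi_{v_2}\cdots\,t(j_0,j_1,j_2,\dots)=
\xi_{v_1}\xi_{v_0}\xi_{v_2}\cdots\,t(j_1,j_0,j_2,\dots).
\]

We claim that $t^{(i)}$ is the sum of $R(\Tc)$ over all trees of level
$i$.  A tree of level $N+1$ has just one block, so for $i=N+1$ this is
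the definition.  Assume the claim for $i+1$.  The first summand of
\eqref{recursion} gives the trees of level $i$ with $i\notin I$.

For the second summand, note that $\partial_\alpha R(\Tc)=0$ unless
$\alpha$ is a loose letter of $\Tc$.  In that case
$\partial_\alpha R(\Tc)=\omega(b_1)\cdots\omega(b_l)$, computed with the
root at the loose vertex of $\alpha$.  So the terms of the second summand
are indexed by choosing, for each letter $\alpha$ of $f_i$, a tree
$\Tc_\alpha$ of level $i+1$ that contains $\alpha$.  The term is zero if
some $\Tc_\alpha$ contains a second letter of $f_i$, because that
variable is set to zero.  It is also zero if two of the trees share a
white vertex, because a variable is repeated.  In all other cases, merge
the loose vertices of the letters of $f_i$ into one white vertex $i$.
This gives a tree $\Tc$ of level $i$ with $i\in I$, and each such tree
arises exactly once.  By Remark~\ref{treeprops}(1), the term equals
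$R(\Tc)$ computed with root $i$.  This proves the claim, and the trees of
level $1$ are the Bezout trees.
\end{proof}

\begin{lemma}
\label{srlemma}
The operator $t_X$ of \eqref{tx} is a model of $S$.
\end{lemma}

\begin{proof}
We use weights in $\Z^s$.  Call a space $Y=\bigoplus_\sigma Y_\sigma$
\emph{squarefree} if $Y_\sigma$ has the weight of $1/x^\sigma$.  An
element $A=\sum\eps_JA_J\in\Hom(Y,Y')[\eps]$ of weight $0$ consists of
maps $A_J:Y_\sigma\to Y'_{\sigma\setminus J}$ for $J\subset\sigma$.  We
attach two objects to it.

First, $A$ acts on the part of $Y\otimes\Lambda[\eps]$ of weight
$(-1,\dots,-1)$, which is $\bigoplus_\sigma\eps_{\sigma^c}Y_\sigma$.
Write $A(\eps_{\sigma^c}v)=\sum_{\tau\subset\sigma}
\eps_{\tau^c}A_{\sigma\tau}(v)$.  Then
$v\mapsto\sum_\tau A_{\sigma\tau}(v)x^{\sigma\setminus\tau}$ defines a
map of free modules
\[
F(Y)={\textstyle\bigoplus_\sigma}\,Y_\sigma\otimes S(-\sigma)
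\longrightarrow F(Y').
\]
This is a bijection from operators of weight $0$ to $\Z^s$-graded
$S$-linear maps, and it respects composition.  Place an element of
$Y_\sigma$ of degree $i$ in homological degree $|\sigma|-i$.  Then
differentials on $Y$ correspond to structures of a complex on $F(Y)$, and
conjugacy corresponds to isomorphism.  The sign $\eta$ was chosen so that
the minimal resolution of $S/I_\Sigma$ corresponds to the operator $c$
whose $\eps_J$-coefficient on $G_{q,\sigma}$ is $\eta(\sigma,J)c_J$.

Second, put $\widetilde Y=\bigoplus_aY_{\ngs(a)}x^a$.  Let
$\widetilde A=\sum\eps_J\widetilde A_J$, where
$\widetilde A_J(vx^a)=A_J(v)x^ax^J$ if $a_j=-1$ for all $j\in J$, and
$\widetilde A_J(vx^a)=0$ otherwise.  Since $\eps_J\eps_{J'}=0$ unless $J$
and $J'$ are disjoint, $A\mapsto\widetilde A$ respects composition.
Define $u_j$ on $\widetilde Y$ as in Section~1 and put
$u=\sum\eps_ju_j$.  For $j\notin J$, the map $u_j$ commutes with
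$\widetilde A_J$.  Hence $u$ commutes with $\widetilde A$ up to the sign
$(-1)^{\deg A}$.  So if $A$ is a differential, then so is
$u+\widetilde A$, and this construction takes models to models.  Note
that $t_X=u+\tilde c$.

Now let $K$ be the \v Cech complex of $S$.  For a nonempty set $\Gamma$
of maximal cones, let $\rho(\Gamma)$ be the set of their common rays.
Then $K_a$ has a basis indexed by the $\Gamma$ with
$\rho(\Gamma)\cap\ngs(a)=\emptyset$.  Thus $K=\widetilde Y$, where
$Y_\sigma$ is the part of $K$ with the weight of $1/x^\sigma$.  Moreover,
\[
d_K+\sum\eps_jx_j=u+\widetilde A,\qquad A=d_K+\sum\eps_j\iota_j,
\]
where $\iota_j:Y_\sigma\to Y_{\sigma\setminus j}$ is the inclusion.  It
suffices to show that $c$ is a model of $A$.

Consider the complex $F(Y)$ in a multidegree with support $\sigma_0$.  It
has a basis of pairs $(\Gamma,\sigma)$ with
$\sigma\subset\sigma_0\setminus\rho(\Gamma)$.  The differential has a
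\v Cech part, which enlarges $\Gamma$, and a part that shrinks $\sigma$.
For fixed $\Gamma$, the latter is the augmented chain complex of the
simplex on $\sigma_0\setminus\rho(\Gamma)$.  So the pairs with
$\sigma_0\not\subset\rho(\Gamma)$ span an exact subcomplex.  The quotient
is the cochain complex of the simplex whose vertices are the maximal
cones containing all rays of $\sigma_0$.  Its cohomology is zero if there
is no such cone.  Otherwise it is one-dimensional, spanned by the image
of a monomial multiple of the cycle
$\sum_{|\Gamma|=1}(\Gamma,\emptyset)$ of multidegree $0$.

Hence the homology of $F(Y)$ is $S/I_\Sigma$, in homological degree $0$.
Since $F(Y)$ is a bounded complex of finitely generated free modules, it
is isomorphic to the direct sum of the minimal resolution of $S/I_\Sigma$
and complexes $0\to S(-\sigma)\xrightarrow{1}S(-\sigma)\to0$.  The latter
correspond to trivial differentials, so $c$ is a model of $A$.
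\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{treelemma}, $\sum_IB_I$ is a model of $d_K+\sum e_if_i$.
By Lemma~\ref{recognize}, it gives a Tate resolution of $\phi_*\Fc$, and
Remark~\ref{treeprops}(2) identifies its components.  Part (1) is
Lemma~\ref{srlemma}.  For part (2), choose a model of $M$ and apply
Lemma~\ref{recognize} with $W=S_1$.  The resulting isomorphism of graded
complexes shows that the differential of $T^\bullet(\Fc)$ is conjugate to
this model.  It is therefore a model itself.
\end{proof}

\begin{remark}
Several ingredients above are familiar.  Extracting a minimal complex
from a \v Cech complex is the method of \cite{be,gz}; see also
\cite[\S3]{efs}.  The description of the \emph{space} on which $t_X$ acts
is due to Eisenbud, Musta\c t\u a and Stillman \cite{ems}, combined with
Hochster's formula as in \cite{jow,rr}.  The passage between squarefree
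complexes over polynomial and exterior algebras goes back to \cite{aah}.
Lemma~\ref{product} is in the spirit of Steenrod's $\smile_1$ product and
of tensor products of $A_\infty$ structures \cite{su}.

The resolution of $I_\Sigma$ remains as an input.  Some input of this
kind is needed, since its Betti numbers are the dimensions of the weight
spaces of the cohomology.  It is a finite object, independent of $D$ and
$L$.
\end{remark}

\section{Application to Segre--Veronese Embeddings}

Suppose that $\{1,\dots,s\}$ is the disjoint union of consecutive
intervals $J_1,\dots,J_r$, with $|J_\nu|=n_\nu+1$, and that
\[
I_\Sigma=\langle x^{J_1},\dots,x^{J_r}\rangle.
\]
This holds for $\P^{n_1}\times\dots\times\P^{n_r}$.  It also holds for
weighted projective spaces and for towers of projectivized sums of line
bundles.

Let $S_\nu=k[x_j:j\in J_\nu]$.  Let $S_\nu^-$ be spanned by the Laurent
monomials in these variables with all exponents negative, placed in
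degree $n_\nu$.  Multiplication by $x_j$ on $S_\nu^-$ is zero on
monomials in which $x_j$ has exponent $-1$.  Let $\theta_\nu$ be the
operator on $S_\nu\oplus S_\nu^-$ that sends $1/x^{J_\nu}$ to $1$ and all
other monomials to $0$.  On the graded tensor product
$H=\bigotimes_\nu(S_\nu\oplus S_\nu^-)$, put
\begin{equation}
\label{tprod}
t=\sum_j\eps_jx_j+\sum_\nu\eps_{J_\nu}\theta_\nu.
\end{equation}
The elements $\eps_{J_\nu}\theta_\nu$ anticommute and have square zero.
So, as in the proof of Lemma~\ref{srlemma}, their sum corresponds to a
complex of free modules.  Up to the signs of its generators, this is the
Koszul complex of $x^{J_1},\dots,x^{J_r}$.  Thus \eqref{tprod} is the
model $t_X$.

For $g\in S_\nu$ and $j\in J_\nu$, let
\[
\Delta_j(g)=\frac{g(\dots,y_{j-1},x_j,x_{j+1},\dots)-
g(\dots,y_{j-1},y_j,x_{j+1},\dots)}{x_j-y_j}.
\]
The classical Bezoutian of $g_0,\dots,g_{n_\nu}\in S_\nu$ is
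$\det(\Delta_j(g_p))=\sum c_{ab}\,x^ay^b$.  We turn it into the operator
\[
\beta_\nu(g_0,\dots,g_{n_\nu})=\sum c_{ab}\,x^b\,\theta_\nu\,x^a.
\]
Factor each monomial as $f_i=f_{i1}\cdots f_{ir}$ with
$f_{i\nu}\in S_\nu$.

\begin{definition}
A \emph{hypertree} on $I$ consists of a set $Q\subset\{1,\dots,r\}$ and
subsets $I_\nu\subset I$ of size $n_\nu+1$ for $\nu\in Q$, such that
joining each $\nu$ to the elements of $I_\nu$ gives a tree on
$I\sqcup Q$.

For $\nu\in Q$ and $i\in I\setminus I_\nu$, consider the path from $i$ to
$\nu$, and let $l$ be the smallest element of $I$ on it.  Let $\mu'\in Q$
be the vertex after $l$.  Let $\mu\in Q$ be the vertex before $l$, or put
$\mu=\nu$ if $l=i$.  Then $\mu\ne\mu'$.  We put $i$ in $I_\nu'$ if
$\mu<\mu'$, and in $I_\nu''$ otherwise.

Root the tree at any $i_*\in I$.  For $\nu\in Q$, write
$I_\nu=\{i_0,\dots,i_{n_\nu}\}$ with $i_0$ nearest to the root, and put
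\[
\Theta_\nu=e_{i_1}\cdots e_{i_{n_\nu}}\Big(\prod_{i\in I'_\nu}f_{i\nu}\Big)
\,\beta_\nu(f_{i_0\nu},\dots,f_{i_{n_\nu}\nu})\,
\Big(\prod_{i\in I''_\nu}f_{i\nu}\Big).
\]
For $\nu\notin Q$, put $\Theta_\nu=\prod_{i\in I}f_{i\nu}$.
\end{definition}

\begin{theorem}
\label{sv}
For $X$ as above and every Weil divisor $D$, the sheaf $\phi_*\Oc_X(D)$
has a Tate resolution with differential
\[
\sum_{I\ne\emptyset}\ \sum_{\text{\rm hypertrees on }I}
e_{i_*}\,\Theta_1\cdots\Theta_r,
\]
acting on the part of $H$ with weights in $D+\Z L$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} to \eqref{tprod}.  By the proof of
Lemma~\ref{treelemma}, any root may be used.  Say that a letter has color
$\nu$ if its variable lies in $S_\nu$.  A Bezout tree contributes only if
each block is either a single letter or a \emph{full} block, which
contains each variable of one color exactly once.  Two full blocks of
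color $\nu$ give zero, since $\theta_\nu$ maps into $S_\nu$ and vanishes
there.  Deleting the one-letter blocks therefore leaves a hypertree.
Conversely, the relevant Bezout trees over a given hypertree are obtained
by choosing one letter of $f_{i\nu}$ for each $\nu\in Q$ and
$i\in I_\nu$, with distinct variables for fixed $\nu$.

Factors $\omega(b)$ of different colors commute, and so do those of
one-letter blocks.  We only need to know which single letters of color
$\nu$ precede the full block of color $\nu$.  Take such a letter in the
word $f_i$.

If $i\notin I_\nu$, the path from this letter to the full block passes
through $l$ along edges of colors $\mu$ and $\mu'$.  Words are sorted by
color, so the letter comes first exactly when $i\in I'_\nu$.

If $i\in I_\nu$, then $i$ is the only white vertex on the path.  So the
letters of $f_{i\nu}$ before the chosen one stand to the left of
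$\theta_\nu$, and the later ones stand to the right.  Write $y$ for
variables on the left and $x$ for those on the right.  Summing over the
chosen letters with variable $x_j$ then gives $\Delta_j(f_{i\nu})$.
Since $t(j_0,\dots,j_{n_\nu})$ is $\theta_\nu$ times the sign of the
permutation $(j_0,\dots,j_{n_\nu})$ of $J_\nu$, the remaining sum is the
determinant that defines $\beta_\nu$.
\end{proof}

\begin{example}
For $X=\P^n$, a hypertree has $|I|=1$ or $I=I_1$.  The differential is
\[
\sum_ie_if_i+\sum_{i_0<\dots<i_n}e_{i_0}\cdots e_{i_n}\,
\beta_1(f_{i_0},\dots,f_{i_n}).
\]
The pairing $(\varphi,g)\mapsto\theta_1(g\varphi)$ identifies $S_1^-$ with
the graded dual of $S$.  Up to sign conventions, we obtain the main
theorem of \cite{cox}.
\end{example}

\begin{example}
For $r=2$, the map from $H^{n_1+n_2}$ to $H^0$ is a sum over the pairs
$I_1,I_2$ that meet in a single element $l$.  Here
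\[
I_1'=\{i\in I_2:i<l\},\qquad I_2'=\{i\in I_1:i>l\}.
\]
Take $X=\P^1\times\P^1$ with coordinates $x_1,x_2$ and $x_3,x_4$, and let
$f_1,\dots,f_4$ be $x_1x_3$, $x_1x_4$, $x_2x_3$, $x_2x_4$.  The map
$H^2(\Oc(-2,-2))\to H^0(\Oc(1,1))$ is
\[
(e_1e_2e_3f_1+e_1e_2e_4f_2)\,\theta_1\theta_2.
\]
It is killed by $\sum e_if_i$ because $f_1f_4=f_2f_3$.
\end{example}

\section{Bezoutians of Polytopes}

We return to an arbitrary $X$, and give a formula that needs no free
resolution for a class of divisors that includes $\Oc_X$ and $\omega_X$.

Let $P\subset\R^n$ be the lattice polytope of $L$, and let
$C\subset\R^{n+1}$ be the cone over $P\times\{1\}$, with primitive inward
facet normals $\lambda_1,\dots,\lambda_s$.  The monomials $f_i$ are
characters $\chi^{a_i}$, where the $a_i$ are lattice points of
$P\times\{1\}$ that include all vertices.  Fix $w\in\Q^{n+1}$ that is
\emph{generic}, meaning that no point of $w+\Z^{n+1}$ lies on a linear
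hyperplane spanned by some of the $a_i$.  Put
\[
M_w=\bigoplus_{u\in(w+C)\cap\Z^{n+1}}k\chi^u,\qquad
M_w^-=\bigoplus_{u\in(w-C)\cap\Z^{n+1}}k\chi^u.
\]
These are modules over $k[C\cap\Z^{n+1}]$, graded by the last coordinate,
where a product that leaves $w-C$ is zero in $M_w^-$.  Thus $M_w^-$ is
the graded dual of $M_{-w}$.  The sheaf of $M_w$ is
\[
\Fc_w=\Oc_X\Big(\sum_j\lfloor-\lambda_j(w)\rfloor D_j\Big),
\]
where the $D_j$ are the toric prime divisors.  These are the
\emph{conic} divisors of \cite{bg}.  A small $w$ in the interior of $-C$
gives $\Oc_X$, and a small $w$ in the interior of $C$ gives $\omega_X$.
On $\P^n$ every line bundle occurs.

Choose $q\ge1$ with $qw\in\Z^{n+1}$.  Then $\chi^{-w}M_w$ is a direct
summand of the normal semigroup ring $k[C\cap\frac1q\Z^{n+1}]$.  By the
theorems of Hochster, Danilov and Stanley \cite[\S6.3]{bh}, the local
cohomology of this ring is concentrated in degree $n+1$, where it is
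spanned by the characters in the interior of $-C$.  Hence the twists of
$\Fc_w$ have $H^0$ equal to $M_w$, have $H^n$ equal to $M_w^-$, and have
no other cohomology.  Accordingly we place $M_w^-$ in degree $n$.

For $I\subset\{1,\dots,N\}$ put $a_I=\sum_{i\in I}a_i$.  If $|I|=n+1$,
let $\sgn(I)\in\{0,\pm1\}$ be the sign of $\det(a_i)_{i\in I}$, and let
$\Pi_I=\sum_{i\in I}[0,1]a_i$.  Define $\beta_I:M_w^-\to M_w$ by
\begin{equation}
\label{parallelepiped}
\beta_I(\chi^u)=\begin{cases}\sgn(I)\,\chi^{u+a_I}&\text{if }w-u\in\Pi_I,\\
0&\text{otherwise,}\end{cases}
\end{equation}
and extend it by zero on $M_w$.  The image lies in $M_w$ because
$a_I-\Pi_I=\Pi_I\subset C$.

\begin{theorem}
\label{conic}
The sheaf $\phi_*\Fc_w$ has a Tate resolution with terms
\[
T^p=(M_w)_p\otimes_k\ed(-p)\ \oplus\ (M_w^-)_{p-n}\otimes_k\ed(n-p)
\]
and differential
$d=\sum_ie_i\chi^{a_i}+\sum_{|I|=n+1}e_I\beta_I$.
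\end{theorem}

For small $w$ in the interior of $C$, the coefficients in
\eqref{parallelepiped} are, up to sign, those found by Borisov and Han
\cite[\S2]{bohan} in their pairing of GKZ hypergeometric systems.  In
that case the next lemma and its proof are theirs.  What we add is
Lemma~\ref{independent} and the identification with the Tate resolution.

\begin{lemma}
\label{cocycle}
$d^2=0$.
\end{lemma}

\begin{proof}
Only the cross terms need attention.  Fix
$I=\{i_0<\dots<i_{n+1}\}$ and put $I_p=I\setminus i_p$.  The coefficient
of $e_I$ in $d^2$ is
$\sum_p(-1)^p(\chi^{a_{i_p}}\beta_{I_p}-\beta_{I_p}\chi^{a_{i_p}})$.  Put
$y=w-u$ and $\delta_p=(-1)^p\det(a_i)_{i\in I_p}$.  This coefficient
sends $\chi^u\in M_w^-$ to $\chi^{u+a_I}$ times
\begin{equation}
\label{count}
\sum_p\sgn(\delta_p)\big([\,y\in\Pi_{I_p}]-[\,y-a_{i_p}\in\Pi_{I_p}]\big),
\end{equation}
where a bracket is $1$ if the condition holds and $0$ otherwise.

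We may assume $\delta\ne0$.  By Cramer's rule, the solutions
$z\in\R^{n+2}$ of $\sum z_pa_{i_p}=y$ form a line with direction
$\delta$.  The two brackets record whether this line meets the facets
$z_p=0$ and $z_p=1$ of the cube $[0,1]^{n+2}$.  By genericity, the line
misses all faces of codimension $2$ and all facets with $\delta_p=0$.  So
it either misses the cube, or enters once and leaves once.  Entering
contributes $1$ to \eqref{count} and leaving contributes $-1$.
\end{proof}

\begin{lemma}
\label{independent}
The elements $d(\chi^u\otimes1)$ of $(M_w\oplus M_w^-)\otimes E$, for
$\chi^u\in M_w^-$, are linearly independent modulo $d(M_w\otimes E)$.
\end{lemma}

\begin{proof}
Give $e_i$ the weight $-a_i\in\Z^{n+1}$.  Then $d$ preserves weights, so
we may treat one $u$ at a time.  If $u+a_i\in w-C$ for some $i$, then
$d(\chi^u\otimes1)$ has a nonzero component in $M_w^-\otimes E$, and we
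are done.  So assume that $y=w-u$ satisfies $y-a_i\notin C$ for all $i$.

Triangulate $P\times\{1\}$ with vertices among the $a_i$.  Define a
linear functional $\psi$ on $M_w\otimes E$ by
$\psi(\chi^{u+a_I}\otimes e_I)=\sgn(I)$ when $I$ is a maximal simplex and
$\chi^{u+a_I}\in M_w$, and by $\psi=0$ on the other basis elements.  The
point $y$ lies in the cone over exactly one maximal simplex $I$.  Its
coordinates there are less than $1$, because $y-a_i\notin C$.  Thus
$y\in\Pi_I$ and $\psi(d(\chi^u\otimes1))=1$.

For $\chi^v\in M_w$, we have
$d(\chi^v\otimes e_J)=\sum_i\chi^{v+a_i}\otimes e_ie_J$.  The functional
$\psi$ vanishes on this unless $v=u+a_J$ and $J$ is an $(n-1)$-simplex of
the triangulation.  Such a $J$ cannot lie in a facet $\lambda_j=0$, since
then $\lambda_j(v-w)=-\lambda_j(y)<0$.  Hence $J$ lies in exactly two
maximal simplices, one on each side, and their contributions cancel.  So
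$\psi$ vanishes on $d(M_w\otimes E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conic}]
We follow the descending induction used in \cite{cox}.  By
Lemma~\ref{cocycle} we have a complex.  It has the terms \eqref{tp} and
agrees with the Tate resolution for $p\gg0$.  Suppose that its part
$T^{\ge p+1}$ is isomorphic to that of the Tate resolution, and let $Z$
be the kernel of $T^{p+1}\to T^{p+2}$.  By \eqref{tp}, $Z$ has
$\dim(M_w)_p$ minimal generators of internal degree $N+p$, has
$\dim(M_w^-)_{p-n}$ minimal generators of internal degree $N+p-n$, and
has no others.

Since $M_w$ is torsion-free, $d$ is injective on the generators of
$(M_w)_p\otimes\ed(-p)$.  Their images therefore span $Z_{N+p}$.  Let
$Z'$ be the submodule they generate.  Then $Z/Z'$ is generated by its
part of internal degree $N+p-n$, which has dimension
$\dim(M_w^-)_{p-n}$.  By Lemma~\ref{independent}, the remaining
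generators of $T^p$ map to a basis of this part.  So $T^p\to Z$ is a
minimal free cover, which completes the induction.
\end{proof}

\section{Application to Resultants and Duality}

We end by substituting actual polynomials into these formulas.

\begin{example}
\label{weyman}
Let $R$ be a commutative $k$-algebra, and let
$g_0,\dots,g_m\in S\otimes R$ be homogeneous of nonzero Cartier degrees
$\alpha_0,\dots,\alpha_m$, which may all be different.  List the terms of
all the $g_l$ as $\gamma_if_i$, where $\gamma_i\in R$ and $f_i$ is a
monomial of $g_{l(i)}$.  In Lemma~\ref{treelemma}, substitute
$e_i\mapsto\gamma_i\zeta_{l(i)}$ for new exterior variables $\zeta_l$.
Then $d_K+\sum\zeta_lg_l$ is conjugate to the direct sum of $\sum_IB_I$
and a differential with exact constant term.  The second summand is
exact, as one sees by filtering by degree in the $\zeta_l$.

In weight $0$, the differential $d_K+\sum\zeta_lg_l$ gives the \v Cech
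complex of the Koszul complex
$\Fc\to\bigoplus_l\Fc(\alpha_l)\to\cdots$ on
$X\times\operatorname{Spec}R$.  Hence the direct image of this Koszul
complex on $\operatorname{Spec}R$ is represented by the complex with
terms
\[
\bigoplus_{i+|J|=p}H^i\Big(X,\Fc\big({\textstyle\sum_{l\in J}}\alpha_l\big)\Big)
\otimes R,\qquad J\subset\{0,\dots,m\},
\]
and differential $\sum_IB_I$.  These are the terms of the Weyman complex.
We thus have a formula for its maps, for mixed systems and arbitrary
twists.  On a product of projective spaces, the proof of Theorem~\ref{sv}
applies unchanged and expresses them through partial Bezoutians.
\end{example}

\begin{example}
\label{duality}
In the setting of Section~4, let $g_l=\sum_i\gamma_{li}\chi^{a_i}$,
$0\le l\le m$, be linearly independent with no common zero on $X$.  By
Lemma~\ref{recognize}, the differential in Theorem~\ref{conic} is
conjugate to a model of $d_K+\sum e_if_i$.  The same lemma shows that the
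complex stays exact after the substitution
$e_i\mapsto\sum_l\gamma_{li}\zeta_l$.  It then has the Koszul complex of
$M_w$ as a subcomplex, with the Koszul complex of $M_w^-$ as quotient.
The connecting map is therefore an isomorphism.  Since $M_w^-$ is dual to
$M_{-w}$, this says that the maps $\beta_I$ induce isomorphisms of Koszul
homology
\[
H_i(g;M_{-w})_{m+1-b}^*\simeq H_{m-n-i}(g;M_w)_b.
\]

For $m=n$, let $[I]$ be the maximal minor of $(\gamma_{li})$ with columns
$I$.  The isomorphism $(M_{-w}/gM_{-w})^*\simeq M_w/gM_w$ is, up to sign,
\[
\varphi\longmapsto\sum_{|I|=n+1}\sgn(I)\,[I]
\sum_{v\in(\Pi_I-w)\cap\Z^{n+1}}\varphi(\chi^v)\,\chi^{a_I-v}.
\]
This extends the explicit dualities of \cite[\S3]{cox} from multiples of
a simplex to all lattice polytopes.  For the extension to forms of
unequal degrees in a polynomial ring, see \cite{jou}.
\end{example}

\begin{example}
Let $k=\mathbb C$ and $n=m=3$.  Suppose that the $a_i$ are all the
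lattice points of $P\times\{1\}$ and that they generate $\Z^4$.  Choose a
generic $w\notin C\cup(-C)$ with $|\lambda_j(w)|<1$ for all $j$.  The
facets with $\lambda_j(w)>0$ form a disk, and $\Fc_w$ is the sheaf of
minus the sum of the corresponding $D_j$.  Khetan \cite{khetan2} shows
that the Tate resolution of such a sheaf gives a square matrix whose
determinant is the resultant of $g_0,\dots,g_3$, up to a nonzero
constant.  The Bezout block of this matrix has rows $u\in w+C$ and
columns $v\in C-w$, both with last coordinate $2$.  By
Theorem~\ref{conic}, its $(u,v)$ entry may be taken to be
\[
\sum_{a_I=u+v,\ v+w\in\Pi_I}\sgn(I)\,[I].
\]
For these disks, the free resolution computed in \cite{khetan2} is
therefore no longer needed.
\end{example}

\end{document}
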